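\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{sectsty}
\sectionfont{\large}

\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\eps{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\title{\large A CLASSIFICATION OF MODERATE DEVIATIONS PRINCIPLES\\ FOR RANDOM FIELD CURIE-WEISS MODELS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-24pt}

\begin{abstract}
\noindent Let $S_n$ be the total magnetization of the random field Curie-Weiss model and let $m$ be a local minimum of type $k$ of its free energy. We determine all centerings, scales and speeds for which $S_n/n$ satisfies an almost sure moderate deviations principle near $m$ with a finite rate function. No moment of the field and no condition on the temperature is needed. In particular, $(S_n/n-m)/a_n$ satisfies such a principle if and only if $na_n^{4k-2}$ passes a series test. For monotone sequences the test reads $na_n^{4k-2}/\ln\ln n\to\infty$. For $k\ge2$ no random centering and no random speed can improve this range. Below it we prove moderate deviations in probability, down to the scale of the thermal fluctuations. For the measure averaged over the fields we prove a principle on all moderate scales, with a rate function of degree $4k-2$.
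\end{abstract}

\section{Introduction}

The Curie-Weiss model is one of the few ferromagnets whose magnetization $S_n$ is understood on every scale. Its limit theorems go back to Ellis and Newman \cite{EN}. Eichelsbacher and L\"owe \cite{EL} studied the scales between these theorems and the law of large numbers and proved Moderate Deviations Principles (MDPs) there. In the absence of disorder one expects an MDP on all intermediate scales, with a rate function that can be read off from the tail of the limiting density.

In the random field Curie-Weiss model (RFCW) every spin feels its own random field, so thermal fluctuations compete with fluctuations of the sample. Amaro de Matos and Perez \cite{AP} found the limit laws of $S_n$, and L\"owe, Meiners and Torres \cite{LMT} proved a Large Deviations Principle (LDP). The closest predecessor of this paper is the work of L\"owe and Meiners \cite{LM}. They proved an almost sure MDP for $(S_n-nm)/n^\alpha$ at a minimum $m$ of type $k$, for $1-1/(4k-2)<\alpha<1$. They assume a finite second moment of the field and, if $m$ is metastable, a condition on the temperature. They also observed that for $k\ge2$ their rate function does not match the limiting density of \cite{AP}.

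Collet and Kraaij \cite{CK} later proved path-space MDPs for the Glauber dynamics with symmetric two-valued fields, assuming an MDP at time zero. Their condition on the scale already contains the iterated logarithm that appears below, and they note that it is needed for the rescaled average of the fields to vanish. That disorder can obstruct an almost sure MDP is also known from the Hopfield model \cite{ELH}. For quenched and annealed central limit theorems in more general random field models at high temperature, see \cite{LDM}.

The aim of this paper is to find all almost sure MDPs of the RFCW. We remove both hypotheses of \cite{LM} and give a necessary and sufficient condition on the scale. We then allow centering, scale and speed to be arbitrary functions of the fields, and we classify the choices that lead to an MDP. At a degenerate minimum nothing new appears: up to a shift and a constant factor, the rate function of \cite{LM} is the only possible one. Finally, we describe what replaces the almost sure MDP on smaller scales and after averaging over the fields.

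Section \ref{Model} introduces the model and Section \ref{Main} contains the results, which are illustrated in Section \ref{Examples}. Section \ref{Aux} collects the lemmas on which the proofs in Section \ref{Proofs} rest.

\section{Random field Curie-Weiss models}\label{Model}

Let $\beta>0$ and let $h=(h_i)_{i\in\N}$ have law $\mu=\nu^{\otimes\N}$. Our only assumption on the probability measure $\nu$ is that it is not a Dirac measure, so that there is disorder. With $S_n=\sum_{i\le n}\sigma_i$, the Gibbs measure on $\{-1,1\}^n$ is
\[
P_n^h(\sigma)=\frac1{Z_n^h}\exp\Big(\frac{\beta}{2n}S_n^2+\beta\sum_{i=1}^nh_i\sigma_i\Big).
\]
The magnetization per spin $M_n=S_n/n$ takes its values in $\Gamma_n=\{-1,-1+2/n,\dots,1\}$. For $t\in\R$ and $x\in[-1,1]$ put
\begin{align*}
\Lambda(t)&=\int\ln\frac{\cosh\beta(t+u)}{\cosh\beta u}\,d\nu(u), & T(t)&=\frac{\Lambda'(t)}\beta=\int\tanh\beta(t+u)\,d\nu(u),\\
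G(t)&=\frac\beta2t^2-\Lambda(t), & F(x)&=\sup_{t\in\R}\Big\{G(t)-\frac\beta2(t-x)^2\Big\}.
\end{align*}
The integrand in $\Lambda$ is bounded by $\beta|t|$, so no moment of $\nu$ is needed. If $\nu$ has a first moment, then $G$ is the function used in \cite{AP,LM} and $F$ is the rate function of \cite{LMT}, both up to additive constants.

The map $T$ is a real analytic bijection from $\R$ onto $(-1,1)$ with $T'>0$. For $|x|<1$ the supremum defining $F(x)$ is attained at $t=T^{-1}(x)$, and
\begin{equation}\label{Fprime}
F'(x)=\beta\big(T^{-1}(x)-x\big)=G'\big(T^{-1}(x)\big).
\end{equation}
The critical points of $G$ are the finitely many fixed points of $T$. We have $F\ge G$, with equality at these points. Replacing $\nu$ by $\frac1n\sum_{i\le n}\delta_{h_i}$ defines random functions $\Lambda_n,T_n,G_n,F_n$, which obey the same relations.

Throughout, $m$ is a local minimum of $G$ of \emph{type} $k$ and \emph{strength} $\lambda$. This means that the first non-vanishing derivative of $G$ at $m$ is $G^{(2k)}(m)=\lambda>0$. Thus $T'(m)=1-\lambda/\beta$ if $k=1$, and $T'(m)=1$ if $k\ge2$. By \eqref{Fprime}, $F(m+x)=F(m)+I(x)+O(|x|^{2k+1})$, where
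\begin{equation}\label{rate}
I(x)=\gamma x^{2k},\qquad
\gamma=\begin{cases}1/(2\sigma^2),&k=1,\\ \lambda/(2k)!,&k\ge2,\end{cases}
\qquad \sigma^2=\lambda^{-1}-\beta^{-1}.
\end{equation}
The following theorem is our point of departure.

\begin{theorem}[L\"owe and Meiners {\cite[Theorems 3.1 and 3.2]{LM}}]\label{LMthm}
Suppose that $\nu$ has a finite second moment and that
\begin{equation}\label{LMcond}
\beta>2H/b^2,\quad\text{where }H=G(m)-\inf G,\quad b=\inf\{|y-m|:G(y)<G(m)\}.
\end{equation}
Then almost surely, for small $a>0$ and $1-1/(4k-2)<\alpha<1$, the variables $(S_n-nm)/n^\alpha$ satisfy under $P_n^h(\,\cdot\mid|M_n-m|\le a)$ an MDP with speed $n^{1-2k(1-\alpha)}$ and rate function $I$. If $m$ is the unique global minimum of $G$, the conditioning can be omitted.
\end{theorem}

We treat the conditioned and the unconditioned measure together. A \emph{window} is a closed set $D\subset[-1,1]$ that contains $m$ in its interior and satisfies $F>F(m)$ on $D\setminus\{m\}$. Every small interval $[m-a,m+a]$ is a window. If $m$ is the unique global minimum of $G$, then $[-1,1]$ is a window, because $F\ge G$. We fix a window $D$ and write
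\[
P_n^D=P_n^h(\,\cdot\mid M_n\in D).
\]
Let $m_n$ be the smallest minimizer of $F_n$ on $D$. Almost surely it converges to $m$ and eventually solves $x=T_n(x)$, see Lemmas \ref{noise} and \ref{local}. Finally, put
\[
\xi_n=T_n(m)-m,\qquad \rho^2=\operatorname{Var}\big(\tanh\beta(m+h_1)\big)>0,\qquad\theta=\beta/T'(m).
\]
Then $n\xi_n$ is a centered random walk with bounded increments of variance $\rho^2$.

\section{Main results}\label{Main}

A \emph{scale} is a positive sequence $a_n\to0$, and a \emph{speed} is a positive sequence $v_n\to\infty$. Random variables $X_n$ satisfy an MDP under measures $P_n$, with speed $v_n$ and rate function $J:\R\to[0,\infty]$, if $J$ has compact level sets and
\[
-\inf_{B^\circ}J\le\liminf_{n\to\infty}\frac1{v_n}\ln P_n(X_n\in B)\le\limsup_{n\to\infty}\frac1{v_n}\ln P_n(X_n\in B)\le-\inf_{\overline B}J
\]
for all Borel sets $B$. We call the MDP \emph{proper} if $J$ is finite everywhere. This rules out, for instance, the rate function that is infinite outside one point, which results from choosing too slow a speed. For a scale $(a_n)$ we write
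\[
u_n=na_n^{4k-2}.
\]
Theorem \ref{LMthm} concerns the scales $a_n=n^{\alpha-1}$.

\begin{theorem}[MDP, optimal range]\label{T1}
Let $(a_n)$ be a deterministic scale and consider the condition
\begin{equation}\label{test}
\sum_{j=1}^\infty\exp\Big(-\eps\min_{2^j\le n<2^{j+1}}u_n\Big)<\infty\qquad\text{for every }\eps>0.
\end{equation}
\begin{itemize}
\item[(i)] If \eqref{test} holds, then almost surely $(M_n-m)/a_n$ satisfies under $P_n^D$ an MDP with speed $na_n^{2k}$ and rate function $I$.
\item[(ii)] If \eqref{test} fails, then almost surely $(M_n-m)/a_n$ satisfies no proper MDP under $P_n^D$, at any speed. If $k\ge2$, the same is true of $(M_n-c_n)/a_n$ for every centering $c_n=c_n(h)$.
\end{itemize}
\end{theorem}

\begin{remark}
Condition \eqref{test} holds whenever $u_n/\ln\ln n\to\infty$, which is the condition used in \cite{CK}. If $u_n$ is non-decreasing, the two are equivalent, since the terms of a convergent series with decreasing terms are $o(1/j)$. In particular, the range of $\alpha$ in Theorem \ref{LMthm} cannot be enlarged, but both hypotheses of that theorem can be dropped.
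\end{remark}

The next theorem lists all proper MDPs. For $k=1$ put $m_n^*=m_n$ and $r_n=n^{-1/2}$. For $k\ge2$ put $m_n^*=m$ and
\[
r_n=\max\Big\{n^{-1/(2k)},\ \max_{1\le j<2k}|F_n^{(j)}(m)|^{1/(2k-j)}\Big\}.
\]

\begin{theorem}[Classification]\label{T2}
For $\mu$-almost every $h$ the following holds for all scales $(a_n)$, all speeds $(v_n)$ and all real sequences $(c_n)$, each of which may depend on $h$. Under $P_n^D$ the variables $(M_n-c_n)/a_n$ satisfy a proper MDP with speed $v_n$ if and only if there are $L\in(0,\infty)$ and $x_0\in\R$ such that
\begin{equation}\label{class}
\frac{a_n}{r_n}\to\infty,\qquad\frac{na_n^{2k}}{v_n}\to L,\qquad\frac{c_n-m_n^*}{a_n}\to x_0.
\end{equation}
The rate function is then $x\mapsto L\,I(x+x_0)$.
\end{theorem}

So for $k=1$ the centering $m_n$ gives an almost sure MDP on all scales $n^{-1/2}\ll a_n\ll1$, while for $k\ge2$ random centering gains nothing. The remaining case for the unconditioned measure is that of several global minima.

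\begin{theorem}[Coexistence]\label{T3}
If $G$ has more than one global minimum, then for $\mu$-almost every $h$ there is no sequence $(c_n)$ with $M_n-c_n\to0$ in $P_n^h$-probability. Hence $(M_n-c_n)/a_n$ satisfies no MDP under $P_n^h$, whatever the centering, scale and speed.
\end{theorem}

\begin{remark}
The mechanism behind Theorem \ref{T3} is the well-known dependence of the selected phase on the volume, see \cite{APZ,K,IK,KL}. We include the theorem because it completes the classification. For $\nu=\delta_0$ and a fixed centering, the failure of the MDP was noted in \cite[Example 3.1]{LM}.
\end{remark}

On smaller scales one can still ask for convergence in probability. We say that a statement holds \emph{in probability} if every subsequence has a further subsequence along which it holds almost surely.

\begin{theorem}[MDP in probability]\label{T4}
Let $(a_n)$ be a deterministic scale. The following statements about $P_n^D$ hold in probability.
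\begin{itemize}
\item[(i)] If $u_n\to\infty$, then $(M_n-m)/a_n$ satisfies an MDP with speed $na_n^{2k}$ and rate function $I$.
\item[(ii)] If $k\ge2$ and $n^{-k/(4k-2)}\ll a_n\ll n^{-1/(4k-2)}$, then $(M_n-m_n)/a_n$ satisfies an MDP with rate function $x^2/2$ and the random speed $na_n^2F_n''(m_n)$. Here
\[
F_n''(m_n)\sim\frac{\lambda(m_n-m)^{2k-2}}{(2k-2)!},\qquad\frac{\lambda(m_n-m)^{2k-1}}{(2k-1)!}\sim\beta\xi_n .
\]
\item[(iii)] If $k\ge2$, then $\sqrt{nF_n''(m_n)}\,(M_n-m_n)$ converges weakly to $\mathcal N(0,1)$.
\end{itemize}
\end{theorem}

Part (iii) shows that the lower end of the range in (ii) is the scale of the thermal fluctuations. Our last result concerns the averaged measure $\overline P_n=\int P_n^D\,d\mu(h)$.

\begin{theorem}[MDP, averaged version]\label{T5}
Let $(a_n)$ be a deterministic scale with $u_n\to\infty$. Under $\overline P_n$ the variables $(M_n-m)/a_n$ satisfy an MDP with speed $u_n$ and rate function
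\[
\overline I(x)=\frac{x^2}{2(\sigma^2+\beta^2\rho^2/\lambda^2)}\quad(k=1),\qquad
\overline I(x)=\frac1{2\beta^2\rho^2}\Big(\frac{\lambda x^{2k-1}}{(2k-1)!}\Big)^2\quad(k\ge2).
\]
\end{theorem}

\begin{remark}
For $k\ge2$ the limiting density of \cite{AP} is proportional to $x^{2k-2}e^{-cx^{4k-2}}$. This is the limiting density of $n^{1/(4k-2)}(m_n-m)$, so it describes the sample and not the thermal noise. Its exponent is matched by $\overline I$, which explains the mismatch observed in \cite{LM}.
\end{remark}

The proofs have three parts.
\begin{enumerate}
\item We estimate the law of $M_n$ point by point in terms of $F_n$. The method is that of Bianchi, Bovier and Ioffe \cite[Section 1.1]{BBI}, who state the estimate for bounded fields. It replaces the Hubbard-Stratonovich transformation, whose removal is the source of \eqref{LMcond}.
\item We show that a proper MDP forces the rescaled functions $F_n$ to converge to a polynomial, and that a converse holds.
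\item To decide which polynomials can occur, we follow the system while $\xi_n$ changes sign. Adding one spin changes the Gibbs measure by a bounded density, so the center of the measure has to pass through $m$. This excludes a Gaussian rate function when $k\ge2$.
\end{enumerate}

\section{Examples}\label{Examples}

\begin{example}[Dichotomous field]
Let $\nu=\frac12(\delta_B+\delta_{-B})$ with $B>0$, and let $\tau=\tanh\beta B$. Then $G$ is even, and
\[
G''(0)=\beta-\beta^2(1-\tau^2),\qquad G^{(4)}(0)=2\beta^4(1-\tau^2)(1-3\tau^2).
\]
On the critical line $\beta(1-\tau^2)=1$, $1<\beta<3/2$, the point $m=0$ has type $2$, with $\lambda=2\beta^2(3-2\beta)$ and $\rho^2=1-1/\beta$. Let $b_n=o(n)$.
\begin{itemize}
\item If $b_n\gg n^{5/6}(\ln\ln n)^{1/6}$, then $S_n/b_n$ almost surely satisfies an MDP with speed $b_n^4/n^3$ and rate function $\beta^2(3-2\beta)x^4/12$.
\item If $b_n=O(n^{5/6}(\ln\ln n)^{1/6})$, no centering gives an almost sure proper MDP.
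\item If $n^{2/3}\ll b_n\ll n^{5/6}$, then $(S_n-nm_n)/b_n$ satisfies a Gaussian MDP in probability.
\item If $b_n\gg n^{5/6}$, the averaged MDP holds with speed $b_n^6/n^5$ and rate function $\beta^3(3-2\beta)^2x^6/(18(\beta-1))$.
\end{itemize}
Now fix $\tau^2>1/3$ and let $\beta$ increase to $\beta_*=1/(1-\tau^2)$, adjusting $B$. For $\beta<\beta_*$ the origin is a minimum of type $1$, and at $\beta_*$ it is a strict local maximum. By continuity $b\to0$, while $H$ stays away from $0$. Thus \eqref{LMcond} fails near $\beta_*$, but Theorem \ref{T1} applies.
\end{example}

\begin{example}[Cauchy field]
Let $\nu$ have density $f(u)=s/(\pi(s^2+u^2))$ with $0<s<2/\pi$, so that $\nu$ has no first moment. Then $T'=\phi*f$ with $\phi(u)=\beta\cosh^{-2}(\beta u)$. Both factors are even and decreasing on $(0,\infty)$, so $T$ is odd and strictly concave on $(0,\infty)$. As a function of $\beta$, the slope $T'(0)$ increases from $0$ to $2/(\pi s)$, and it equals $1$ at a unique $\beta_c$.

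For $\beta<\beta_c$ the origin is the only minimum and has type $1$. At $\beta_c$ it is the only minimum and has type $2$, because $T'''(0)=-\int\phi'f'<0$. For $\beta>\beta_c$ there are two global minima of type $1$. Theorem \ref{T1} then applies in a window around either of them, and Theorem \ref{T3} applies to the unconditioned measure.
\end{example}

\section{Auxiliary results}\label{Aux}

The letters $c$ and $C$ denote positive constants that depend only on $\beta,\nu,m$ and $D$. Fix a compact interval $U\subset D\cap(-1,1)$ centered at $m$, so small that
\begin{equation}\label{U}
F^{(2k)}(x)\ge c\quad\text{and}\quad F''(x)\ge c(x-m)^{2k-2}\qquad(x\in U).
\end{equation}
The open sets $\{x:\max_{|t|\le R}[G(t)-\frac\beta2(t-x)^2]>F(m)+1/R\}$ increase with $R$ and cover the compact set $D\setminus U^\circ$. So we can fix $R\ge1$ and $\eta>0$ such that $T^{-1}(U)\subset(-R,R)$ and
\begin{equation}\label{R}
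\max_{|t|\le R}\Big\{G(t)-\frac\beta2(t-x)^2\Big\}\ge F(m)+2\eta\qquad(x\in D\setminus U^\circ).
\end{equation}
We measure the disorder by
\[
\Delta_n=\max_{0\le j\le2k+1}\ \max_{|t|\le R}\big|\Lambda_n^{(j)}(t)-\Lambda^{(j)}(t)\big|.
\]
Note that $\beta|\xi_n|\le\Delta_n$. The first three lemmas concern the fields alone.

\begin{lemma}\label{noise}
For all $N$ and $s>0$ we have $\mu(\max_{n\le N}n\Delta_n\ge s)\le2e^{-cs^2/N}$. In particular, $\sqrt n\Delta_n$ is tight, and $\Delta_n=O(\sqrt{\ln n/n})$ almost surely.
\end{lemma}

\begin{proof}
Let $\Phi_n=n(\Lambda_n-\Lambda)$. For $j\le2k+2$ and $|t|\le R$, the variable $\Phi_N^{(j)}(t)$ is a sum of $N$ independent centered variables bounded by $C$. Hoeffding's inequality gives $\E\exp(c\,\Phi_N^{(j)}(t)^2/N)\le2$. On $[-R,R]$ we have $\max|f|\le\frac1{2R}\int|f|+\int|f'|$. Hence $N\Delta_N$ is at most $C$ times the average of $|\Phi_N^{(j)}(t)|$ over these $j$ and $t$. By Jensen's inequality, $\E\exp(c(N\Delta_N)^2/N)\le2$ with a smaller $c$. Since $n\Delta_n$ is a norm of the martingale $\Phi_n$, it is a submartingale, and Doob's inequality gives the bound. The last claim follows from the Borel-Cantelli lemma.
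\end{proof}

\begin{lemma}\label{series}
Let $(a_n)$ be a deterministic scale. If \eqref{test} holds, then $\Delta_n=o(a_n^{2k-1})$ almost surely. If it fails, then $\limsup_n|\xi_n|/a_n^{2k-1}>0$ almost surely.
\end{lemma}

\begin{proof}
Let $n_j$ minimize $u_n$ over $2^j\le n<2^{j+1}$, and note that $na_n^{2k-1}=\sqrt{nu_n}$. By Lemma \ref{noise}, the probability that $\Delta_n\ge\eps a_n^{2k-1}$ for some $n$ in this block is at most $2\exp(-c\eps^2u_{n_j}/2)$. This proves the first claim.

For the second let $W_n=n\xi_n$. By the central limit theorem there are $l_0$ and $p\in(0,1)$ with $\mu(\pm W_l\ge\sqrt l)\ge p$ for $l\ge l_0$ and both signs. Splitting $l$ steps into $q$ blocks of length at least $l/(2q)$ gives
\begin{equation}\label{blocks}
\mu\big(\pm W_l\ge\sqrt{ql/2}\,\big)\ge p^q\qquad\text{for }1\le q\le l/(2l_0).
\end{equation}
Suppose that $\sum_je^{-\eps u_{n_j}}=\infty$. The sum then diverges over the even $j$ or over the odd $j$, and we keep only that parity. Put $l_j=n_j-n_{j-2}\ge n_j/2$ and $q_j=\lceil\eps u_{n_j}/\ln(1/p)\rceil$. Then $q_j=o(l_j)$ because $u_n=o(n)$. Apply \eqref{blocks} to $W_{n_j}-W_{n_{j-2}}$, with the sign of $W_{n_{j-2}}$. For large $j$, given $h_1,\dots,h_{n_{j-2}}$, the event
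\[
|W_{n_j}|\ge\sqrt{q_jl_j/2}\ge\sqrt{\frac{\eps}{4\ln(1/p)}}\;n_ja_{n_j}^{2k-1}
\]
has conditional probability at least $pe^{-\eps u_{n_j}}$. By L\'evy's conditional Borel-Cantelli lemma it almost surely occurs infinitely often.
\end{proof}

\begin{lemma}\label{crossing}
There is $\kappa\in\R$ such that almost surely, for infinitely many $N$,
\begin{equation}\label{cross}
\xi_N\ge N^{-1/2},\qquad\xi_{2N}\le-N^{-1/2},\qquad T_n'(m)-T'(m)\ge\kappa\xi_n\ \text{ for }N\le n\le2N.
\end{equation}
\end{lemma}

\begin{proof}
Choose $\kappa$ so that the increments of the random walk $Y_n=n(T_n'(m)-T'(m)-\kappa\xi_n)$ are uncorrelated with those of $n\xi_n$. By Donsker's theorem the rescaled pair converges to two independent Brownian motions, unless $Y_n$ vanishes identically. In both cases the probability of \eqref{cross} stays bounded away from $0$ as $N\to\infty$. So \eqref{cross} occurs infinitely often with positive probability. This event is invariant under finite permutations of the fields, and the Hewitt-Savage law shows that it has probability one.
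\end{proof}

The next four lemmas are deterministic. In them we assume $\Delta_n\to0$, we allow the fields to depend on $n$, and $n$ may run through any infinite set of integers. Put $\hat Z_n=Z_n^h/\prod_{i\le n}2\cosh\beta h_i$.

\begin{lemma}\label{local}
The following holds for large $n$.
\begin{itemize}
\item[(i)] $|F_n^{(j)}-F^{(j)}|\le C\Delta_n$ on $U$ for $0\le j\le2k+1$, and $F_n\ge F(m)+\eta$ on $D\setminus U$.
\item[(ii)] $F_n'(m)=-(\theta+o(1))\xi_n$ and $F_n''(m)=\beta(1/T_n'(m)-1)+O(|\xi_n|)$.
\item[(iii)] $\hat Z_nP_n^h(M_n=x)\le e^{-nF_n(x)}$ for all $x\in\Gamma_n$, and uniformly for $x\in\Gamma_n\cap U$,
\[
\hat Z_nP_n^h(M_n=x)=(1+o(1))\sqrt{\frac{2\beta}{\pi nT'(T^{-1}(x))}}\;e^{-nF_n(x)}.
\]
\item[(iv)] $m_n\to m$, $F_n'(m_n)=0$, and $M_n\to m$ in $P_n^D$-probability.
\end{itemize}
\end{lemma}

\begin{proof}
ad (i): We have $T'\ge c$ on $[-R,R]$. So for large $n$ and $x\in U$, the point $T_n^{-1}(x)$ lies in $(-R,R)$ and within $C\Delta_n$ of $T^{-1}(x)$. The suprema defining $F_n(x)$ and $F(x)$ are both attained in $[-R,R]$, which settles $j=0$. For $j\ge1$ differentiate \eqref{Fprime}. The derivatives of $T_n^{-1}$ of order $1$ to $2k$ are fixed smooth functions of $T_n',\dots,T_n^{(2k)}$, evaluated at $T_n^{-1}(x)$, and the bound follows. The bound on $D\setminus U$ follows from \eqref{R}.

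ad (ii): Let $t_n=T_n^{-1}(m)$. The mean value theorem gives $t_n-m=-\xi_n/(T'(m)+o(1))$. Now use $F_n'(m)=\beta(t_n-m)$, $F_n''(m)=\beta(1/T_n'(t_n)-1)$ and $|T_n''|\le C$.

ad (iii): Let $Q_t$ be the product measure under which $\sigma_i$ has mean $\tanh\beta(t+h_i)$. For every $t\in\R$ and $x\in\Gamma_n$, the definition of $P_n^h$ gives
\[
\hat Z_nP_n^h(M_n=x)=\exp\Big(-n\Big[G_n(t)-\frac\beta2(t-x)^2\Big]\Big)\,Q_t(M_n=x).
\]
The upper bound follows on using $Q_t\le1$ and optimizing over $t$.

For $x\in U$ take $t=T_n^{-1}(x)$. The bracket then equals $F_n(x)$, and under $Q_t$ the sum $S_n$ has mean $nx$ and variance $V=nT_n'(t)/\beta\ge cn$. Let $\varphi$ be the characteristic function of the $2\mathbb Z$-valued variable $S_n-nx$. Then
\[
Q_t(M_n=x)=\frac1\pi\int_{-\pi/2}^{\pi/2}\varphi(s)\,ds .
\]
On this interval,
\[
|\varphi(s)|^2=\prod_{i\le n}\big(1-\operatorname{Var}_{Q_t}(\sigma_i)\sin^2s\big)\le e^{-4Vs^2/\pi^2}.
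\]
Since the spins are bounded, Lindeberg's theorem gives $\varphi(s/\sqrt V)\to e^{-s^2/2}$ along any sequence of such $x$. By dominated convergence, $Q_t(M_n=x)\sim\sqrt{2/(\pi V)}$ uniformly in $x$.

ad (iv): The claims on $m_n$ follow from (i). By (i) and (iii), for each $\eps>0$ there is $\eps'>0$ such that the points of $D$ with $|x-m|\ge\eps$ have total weight at most $(n+1)e^{-n(F(m)+\eps')}$ under $\hat Z_nP_n^h$. A lattice point nearest to $m$ has weight $e^{-n(F(m)+o(1))}$.
\end{proof}

We now relate MDPs to the shape of $F_n$. Given a centering $(c_n)$ and a scale $(a_n)$, write
\[
X_n=\frac{M_n-c_n}{a_n},\qquad g_n(x)=n\big(F_n(c_n+a_nx)-F_n(c_n)\big).
\]

\begin{lemma}\label{shape}
Let $(v_n)$ be a speed.
\begin{itemize}
\item[(i)] Suppose that $c_n\to m$, $na_n\to\infty$, $v_n=o(n)$, and $g_n/v_n\to p$ locally uniformly. Suppose also that for some $K$ and all large $n$ we have $g_n(x)\ge v_n|x|$ whenever $|x|\ge K$ and $c_n+a_nx\in U$. Then $X_n$ satisfies under $P_n^D$ an MDP with speed $v_n$ and rate function $p-\min p$.
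\item[(ii)] Suppose that $X_n$ satisfies under $P_n^D$ a proper MDP with speed $v_n$ and rate function $J$. Then $c_n\to m$, $na_n\to\infty$, and $J$ is a polynomial of degree at most $2k$. Moreover, $g_n/v_n\to J-J(0)$ locally uniformly, together with the first $2k$ derivatives.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that $c_n\to m$ and $na_n\to\infty$, and put
\[
\pi_n=\frac{\sqrt n\,a_ne^{-nF_n(c_n)}}{\hat Z_nP_n^h(M_n\in D)}.
\]
By Lemma \ref{local}(iii), if $c_n+a_nx\in\Gamma_n\cap U$, then
\begin{equation}\label{point}
c\,\frac{\pi_n}{na_n}e^{-g_n(x)}\le P_n^D(X_n=x)\le C\,\frac{\pi_n}{na_n}e^{-g_n(x)}.
\end{equation}
These points $x$ have spacing $2/(na_n)\to0$. Hence, if $w_n\to\infty$ and $g_n/w_n\to p$ locally uniformly, then
\begin{equation}\label{laplace}
\frac1{w_n}\ln\frac{P_n^D(X_n\in B)}{\pi_n}\to-\inf_Bp
\end{equation}
for every bounded interval $B$ with non-empty interior. The number of lattice points cancels against the factor $1/(na_n)$, so $w_n$ may grow arbitrarily slowly.

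ad (i): Let $K'\ge K$. Sum a geometric series in \eqref{point}, and use Lemma \ref{local}(i) and (iii) outside $U$. For large $n$ this gives
\[
P_n^D(|X_n|\ge K')/\pi_n\le Ce^{-v_nK'}+e^{-\eta n/2}.
\]
Together with \eqref{laplace} for $w_n=v_n$, this shows that $v_n^{-1}\ln\pi_n\to\min p$ and that $X_n$ is exponentially tight. The MDP now follows from \eqref{laplace}.

ad (ii): Since $J$ has compact level sets, $X_n$ is tight, and Lemma \ref{local}(iv) gives $c_n\to m$. Since $J$ is finite, every open interval eventually contains a possible value of $X_n$. This forces $na_n\to\infty$.

Let $p_n$ be the Taylor polynomial of degree $2k$ of $g_n$ at $0$. Let $\|p_n\|$ be the largest modulus of its coefficients, and put $w_n=v_n+\|p_n\|$. By \eqref{U} and Lemma \ref{local}(i) we have $\|p_n\|\ge cna_n^{2k}$. On bounded sets, $g_n-p_n$ and its first $2k$ derivatives are $O(na_n^{2k+1})=o(w_n)$. So every subsequence has a further subsequence along which $v_n/w_n\to\chi\in[0,1]$ and $g_n/w_n$ converges, with $2k$ derivatives, to a polynomial $p$. This polynomial has degree at most $2k$, and $p(0)=0$ and $\|p\|=1-\chi$.

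Apply \eqref{laplace} and the assumed MDP to the ratio
\[
P_n^D(|X_n-x|<\eps)\big/P_n^D(|X_n|<\eps),
\]
and let $\eps\to0$. As $J$ is finite and lower semicontinuous, we obtain $p(x)=\chi(J(x)-J(0))$ for all $x$. If $\chi=0$, then $p=0$, which contradicts $\|p\|=1$. Hence $g_n/v_n\to p/\chi=J-J(0)$, and this limit does not depend on the subsequence.
\end{proof}

\begin{lemma}\label{tilt}
Let $(a_n)$ be a scale with $na_n^{2k}\to\infty$. Suppose that $F_n'(m)/a_n^{2k-1}\to-y$ and that $F_n^{(j)}(m)=o(a_n^{2k-j})$ for $2\le j<2k$. Then $(M_n-m)/a_n$ satisfies under $P_n^D$ an MDP with speed $na_n^{2k}$ and rate function
\[
I_y(x)=I(x)-yx-\min_{z\in\R}\{I(z)-yz\}.
\]
\end{lemma}

\begin{proof}
Take $c_n=m$. If $m+a_nx\in U$, Taylor's formula gives a point $\zeta$ between $m$ and $m+a_nx$ with
\[
\frac{g_n(x)}{na_n^{2k}}=\sum_{j=1}^{2k-1}\frac{F_n^{(j)}(m)}{a_n^{2k-j}}\frac{x^j}{j!}+F_n^{(2k)}(\zeta)\frac{x^{2k}}{(2k)!}.
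\]
This converges locally uniformly to $I(x)-yx$. By \eqref{U} it is at least $cx^{2k}-(|y|+1)\sum_{1\le j<2k}|x|^j$ for large $n$. Now apply Lemma \ref{shape}(i).
\end{proof}

\begin{remark}
Lemma \ref{tilt} shows how the MDP breaks down at the threshold $u_n=2\ln\ln n$. By the law of the iterated logarithm, the limit points of $\xi_n/a_n^{2k-1}$ almost surely fill $[-\rho,\rho]$. The other hypotheses hold by Lemma \ref{noise}. So every $I_y$ with $|y|\le\theta\rho$ is the rate function along some subsequence.
\end{remark}

\begin{lemma}\label{gauss}
If $k\ge2$, assume that $\Delta_n=o(|\xi_n|^{(2k-2)/(2k-1)})$. Let $m+d_n$ be critical points of $F_n$ with $d_n\to0$.
\begin{itemize}
\item[(i)] We have $2k\gamma d_n^{2k-1}=(\theta+o(1))\xi_n$, and for $2\le j\le2k$,
\[
F_n^{(j)}(m+d_n)\sim\frac{(2k)!}{(2k-j)!}\,\gamma\,d_n^{2k-j}.
\]
\item[(ii)] Let $m+d_n=m_n$, and let $(a_n)$ be a scale, with $a_n=o(|d_n|)$ if $k\ge2$. Put $v_n=na_n^2F_n''(m_n)$. If $v_n\to\infty$, then $(M_n-m_n)/a_n$ satisfies under $P_n^D$ an MDP with speed $v_n$ and rate function $x^2/2$. If $v_n=1$, it converges weakly to $\mathcal N(0,1)$.
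\end{itemize}
\end{lemma}

\begin{proof}
ad (i): By Lemma \ref{local}(i) and (ii),
\begin{align*}
0=F_n'(m+d_n)&=F'(m+d_n)+F_n'(m)+O(\Delta_n|d_n|)\\
&=(2k\gamma+o(1))d_n^{2k-1}-(\theta+o(1))\xi_n+O(\Delta_n|d_n|).
\end{align*}
By Young's inequality the last term is $o(|d_n|^{2k-1}+|\xi_n|)$. This proves the first claim, and hence $\Delta_n=o(d_n^{2k-2})$. The second claim follows from Lemma \ref{local}(i).

ad (ii): Take $c_n=m_n$. Then
\[
g_n(x)=na_n^2x^2\int_0^1(1-s)F_n''(m_n+sa_nx)\,ds.
\]
For bounded $x$ we have $F_n''(m_n+sa_nx)\sim F_n''(m_n)$ uniformly, so $g_n/v_n\to x^2/2$ locally uniformly. If $m_n+a_nx\in U$, then by \eqref{U} the integral is at least
\[
c\int_0^1(1-s)(d_n+sa_nx)^{2k-2}\,ds-C\Delta_n\ge c'd_n^{2k-2}.
\]
Here we used that $\inf_{z\in\R}\int_0^1(1-s)(1+sz)^{2k-2}\,ds>0$. Therefore $g_n(x)\ge cv_nx^2$ in this range. In both cases $na_n^2\ge c$, so $na_n\to\infty$, and $v_n=o(n)$. The MDP follows from Lemma \ref{shape}(i).

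If $v_n=1$, use Lemma \ref{local}(iii). Its prefactor is continuous and bounded on $U$, and the mass outside $U$ is exponentially small. The weak limit follows by dominated convergence of Riemann sums.
\end{proof}

The last lemma compares consecutive volumes for a fixed sequence $h$. It holds for every closed set $D\subset[-1,1]$.

\begin{lemma}\label{step}
Let $B_n\subset D$ be intervals with $P_n^h(M_n\in B_n\mid M_n\in D)\to1$. Suppose that for large $n$ the set $D$ contains all points of $[-1,1]$ within distance $2/n$ of $B_n\cup B_{n+1}$. Then $\operatorname{dist}(B_n,B_{n+1})\le2/n$ for large $n$.
\end{lemma}

\begin{proof}
We have $|S_{n+1}^2/(2n+2)-S_n^2/(2n)|\le2$. Summing over $\sigma_{n+1}$ shows that the law of $(\sigma_1,\dots,\sigma_n)$ under $P_{n+1}^h$ has a density between $e^{-4\beta}$ and $e^{4\beta}$ with respect to $P_n^h$. Also $|M_{n+1}-M_n|\le2/n$. Suppose that the distance exceeds $2/n$ for infinitely many $n$. Along these $n$,
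\begin{align*}
P_{n+1}^h(M_{n+1}\in B_{n+1})&\le e^{4\beta}P_n^h(M_n\in D\setminus B_n)=o\big(P_n^h(M_n\in B_n)\big),\\
P_n^h(M_n\in B_n)&\le e^{4\beta}P_{n+1}^h(M_{n+1}\in D\setminus B_{n+1})=o\big(P_{n+1}^h(M_{n+1}\in B_{n+1})\big).
\end{align*}
These two lines contradict each other.
\end{proof}

\section{Proofs}\label{Proofs}

We begin with the classification, from which the negative part of Theorem \ref{T1} will follow.

\begin{proof}[Proof of Theorem \ref{T2}]
Fix $h$ such that $\Delta_n=O(\sqrt{\ln n/n})$ and such that the set $\mathcal S$ of all $N$ satisfying \eqref{cross} is infinite. Almost every $h$ has these properties. Along $\mathcal S\cup2\mathcal S$ we have $|\xi_n|\ge n^{-1/2}$, so the hypothesis of Lemma \ref{gauss} holds along this set.

\emph{Sufficiency.} Let $a_n/r_n\to\infty$. Then $(M_n-m_n^*)/a_n$ satisfies an MDP with speed $na_n^{2k}$ and rate function $I$. For $k=1$ this is Lemma \ref{gauss}(ii), since $F_n''(m_n)\to2\gamma$. For $k\ge2$ it is Lemma \ref{tilt} with $y=0$. The other two conditions in \eqref{class} shift the rate function by $x_0$ and multiply it by $L$.

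\emph{Necessity.} Suppose that a proper MDP holds, with rate function $J$. By Lemma \ref{shape}(ii), $J$ is a polynomial of degree at most $2k$, and it is not constant. Moreover, locally uniformly in $x$,
\begin{equation}\label{derivs}
\frac{na_n^j}{v_n}F_n^{(j)}(c_n+a_nx)\to J^{(j)}(x),\qquad1\le j\le2k.
\end{equation}
The case $j=2k$ shows that $na_n^{2k}/v_n$ converges to some $L\in[0,\infty)$.

\emph{Step 1: $L>0$.} For $k=1$ this is clear, because a non-negative, non-constant polynomial of degree at most $2$ has $J''>0$. Let $k\ge2$ and suppose that $L=0$. Let $x_1$ be a zero of $J$. It is a strict local minimum of $J$, so for large $n$ the function $F_n$ has a critical point
\[
m+d_n=c_n+a_n(x_1+o(1)).
\]

We first show that $J$ is quadratic. By \eqref{derivs} and Lemma \ref{gauss}(i), along $\mathcal S$ the numbers
\[
t_{n,j}=\frac{na_n^j}{v_n}\,d_n^{2k-j},\qquad2\le j\le2k,
\]
converge to positive multiples of $J^{(j)}(x_1)$. They form a geometric progression in $j$ with ratio $a_n/d_n$. The last term tends to $L=0$. Some other term has a non-zero limit, because $J'(x_1)=0$ and $J$ is not constant. Hence $a_n/d_n\to0$ along $\mathcal S$, and therefore $t_{n,j}\to0$ for all $j\ge3$. Thus $J(x)=q(x-x_1)^2$ with $q>0$.

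It follows that $P_n^D(|M_n-m-d_n|\le\eps a_n)\to1$ for every $\eps>0$, now along all integers. Lemma \ref{step} and $na_n\to\infty$ give
\begin{equation}\label{slow}
|d_{n+1}-d_n|=o\big(\max\{a_n,a_{n+1}\}\big).
\end{equation}
For large $N\in\mathcal S$, Lemma \ref{gauss}(i) gives $d_N>0>d_{2N}$. So there is $n\in[N,2N)$ with $d_n>0\ge d_{n+1}$. Of the indices $n$ and $n+1$ choose one with the larger scale. By \eqref{slow} we obtain an infinite sequence of integers $n$, each in an interval $[N,2N]$ with $N\in\mathcal S$, along which $d_n=o(a_n)$. Along this sequence $(m-c_n)/a_n\to x_1$, and \eqref{derivs} yields
\begin{equation}\label{contra}
\frac{na_n}{v_n}F_n'(m)\to0,\qquad\frac{na_n^2}{v_n}F_n''(m)\to2q>0.
\end{equation}
On the other hand, $T'(m)=1$, so \eqref{cross} gives $T_n'(m)\ge1-|\kappa\xi_n|$ for these $n$. By Lemma \ref{local}(ii), $F_n''(m)\le C|F_n'(m)|$. This contradicts \eqref{contra}.

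\emph{Step 2: the remaining conditions.} Since $L>0$, we have $na_n^{2k}\to\infty$, and \eqref{derivs} says that $F_n^{(j)}(c_n+a_nx)/a_n^{2k-j}$ converges locally uniformly. If $k=1$, then $a_n/r_n\to\infty$, and $F_n'(c_n)=(2\gamma+o(1))(c_n-m_n)$ shows that $(c_n-m_n)/a_n$ converges. This proves \eqref{class} for $k=1$.

Let $k\ge2$. Then $a_n\gg n^{-1/4}\gg\Delta_n$. From
\[
F_n^{(2k-1)}(c_n)=\big((2k)!\,\gamma+o(1)\big)(c_n-m)+O(\Delta_n)
\]
we see that $(c_n-m)/a_n$ converges. Hence the limits
\[
\ell_j=\lim_{n\to\infty}F_n^{(j)}(m)/a_n^{2k-j},\qquad1\le j<2k,
\]
exist. By Lemma \ref{local}(ii), $F_n'(m)$ is eventually negative along $\mathcal S$ and positive along $2\mathcal S$, so $\ell_1=0$. Along $\mathcal S$ this gives $n^{-1/2}\le\xi_n=o(a_n^{2k-1})$, and hence $\Delta_n=o(a_n^{2k-2})$. Since $|F_n^{(j)}(m)|\le C\Delta_n$ for $j<2k$, all $\ell_j$ vanish. Thus $a_n/r_n\to\infty$.
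\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
ad (i): Condition \eqref{test} implies $u_n\to\infty$, and hence $na_n^{2k}\to\infty$. By Lemmas \ref{series} and \ref{local}(i), almost surely $F_n^{(j)}(m)=O(\Delta_n)=o(a_n^{2k-1})$ for $1\le j<2k$. Apply Lemma \ref{tilt} with $y=0$.

ad (ii): By Lemma \ref{series}, almost surely $\xi_n/a_n^{2k-1}$ does not tend to $0$. If $k\ge2$, Lemma \ref{local}(ii) shows that the first condition in \eqref{class} fails. If $k=1$, Lemma \ref{gauss}(i) gives
\[
\frac{m_n-m}{a_n}=\Big(\frac{\theta}{2\gamma}+o(1)\Big)\frac{\xi_n}{a_n}.
\]
This sequence does not tend to $0$, and by Lemma \ref{crossing} it takes both signs infinitely often. So the third condition in \eqref{class} fails for $c_n=m$. In both cases Theorem \ref{T2} gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $x_1,\dots,x_l$ be the global minima of $G$, and let $k$ be the largest of their types. They are also the global minima of $F$. Choose disjoint small compact intervals $U_i$ centered at $x_i$, as in Section \ref{Aux}. Choose $R$ so large that it serves all of them and that \eqref{R} holds on $[-1,1]\setminus\bigcup_iU_i^\circ$. Fix $h$ with $\Delta_n=O(\sqrt{\ln n/n})$. As in Lemma \ref{local}, $P_n^h(M_n\in\bigcup_iU_i)\to1$, and
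\[
\ln\big(\hat Z_nP_n^h(M_n\in U_i)\big)=-n\min_{U_i}F_n+O(\ln n).
\]
The minimum is attained at a critical point $x_{i,n}$ of $F_n$. There $|F'(x_{i,n})|\le C\Delta_n$, so $|x_{i,n}-x_i|\le C\Delta_n^{1/(2k-1)}$. Since $F_n\ge G_n$ and $G(x_{i,n})\ge G(x_i)$,
\[
G_n(x_i)-\Delta_n|x_{i,n}-x_i|\le G_n(x_{i,n})\le\min_{U_i}F_n\le F_n(T_n(x_i))\le G_n(x_i).
\]
Therefore, for $i\ne j$,
\[
\ln\frac{P_n^h(M_n\in U_j)}{P_n^h(M_n\in U_i)}=n\big(G_n(x_i)-G_n(x_j)\big)+o(\sqrt n).
\]
The first term on the right is a random walk with bounded increments. They are centered because $G(x_i)=G(x_j)$. They are non-degenerate because $u\mapsto\cosh\beta(x_i+u)/\cosh\beta(x_j+u)$ is strictly monotone. Almost surely this walk exceeds $\sqrt n$ infinitely often, so
\begin{equation}\label{nowell}
\liminf_{n\to\infty}P_n^h(M_n\in U_i)=0\qquad\text{for every }i.
\end{equation}
If $M_n-c_n\to0$ in probability, there are indices $i_n$ with $P_n^h(M_n\in U_{i_n})\to1$. By Lemma \ref{step} with $D=[-1,1]$, the sequence $i_n$ is eventually constant. This contradicts \eqref{nowell}. Finally, an MDP would make $(M_n-c_n)/a_n$ tight, and so would imply $M_n-c_n\to0$.
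\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
The sequence $\sqrt n\Delta_n$ is tight, and $\sqrt n\,\xi_n$ converges in law to $\mathcal N(0,\rho^2)$, which has no atom at $0$. In case (i), $\Delta_n/a_n^{2k-1}\to0$ in $\mu$-probability. Pass to an almost surely convergent subsequence and apply Lemma \ref{tilt}.

For $k\ge2$ let $s_n=|\xi_n|^{1/(2k-1)}$. Then $\Delta_n\to0$, $\Delta_n/s_n^{2k-2}\to0$ and $ns_n^{2k}\to\infty$ in $\mu$-probability. In case (ii) also $a_n/s_n\to0$ and $na_n^2s_n^{2k-2}\to\infty$ in $\mu$-probability. Pass to a subsequence along which these limits hold almost surely. By Lemma \ref{gauss}(i), $|m_n-m|$ is of order $s_n$ and $F_n''(m_n)$ is of order $s_n^{2k-2}$, with the stated asymptotics. Lemma \ref{gauss}(ii) now gives (ii). It gives (iii) with the scale $(nF_n''(m_n))^{-1/2}$, which is $o(s_n)$ because $ns_n^{2k}\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T5}]
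We use the standard argument for large deviations of mixtures, cf.\ \cite{DiZa}. Put $X_n=(M_n-m)/a_n$ and $y_n=\theta\xi_n/a_n^{2k-1}$. By the MDP for sums of bounded i.i.d.\ variables \cite[Theorem 3.7.1]{DZ}, $y_n$ satisfies under $\mu$ an MDP with speed $u_n$ and rate function $q(y)=y^2/(2\theta^2\rho^2)$. For $K>0$ let $\Omega_n=\{\Delta_n\le Ka_n^{2k-1}\}$. On this event $|y_n|\le\theta K/\beta$, and Lemma \ref{noise} gives
\begin{equation}\label{bad}
\mu(\Omega_n^c)\le2e^{-cK^2u_n}.
\end{equation}

If $k=1$, let $\tilde I_y=I_y$. If $k\ge2$, let $\tilde I_y$ equal $0$ at the unique zero of $I_y$ and $\infty$ elsewhere. Consider any fields $h^{(n)}\in\Omega_n$, along any subsequence, with $y_n\to y$. By Lemma \ref{local}(i) and (ii), Lemma \ref{tilt} applies to them. The speed $na_n^{2k}$ equals $u_n$ for $k=1$ and is of larger order for $k\ge2$. So $X_n$ satisfies under $P_n^D$ an MDP with speed $u_n$ and rate function $\tilde I_y$. As the fields were arbitrary, for every closed set $A$ and every open set $O$,
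\begin{align*}
\lim_{\eps\downarrow0}\ \limsup_{n\to\infty}\ \sup_{h\in\Omega_n,\,|y_n-y|\le\eps}\ \frac1{u_n}\ln P_n^D(X_n\in A)&\le-\inf_A\tilde I_y,\\
\lim_{\eps\downarrow0}\ \liminf_{n\to\infty}\ \inf_{h\in\Omega_n,\,|y_n-y|\le\eps}\ \frac1{u_n}\ln P_n^D(X_n\in O)&\ge-\inf_O\tilde I_y.
\end{align*}

Cover $[-\theta K/\beta,\theta K/\beta]$ by finitely many small intervals. The first bound, the MDP for $y_n$ and \eqref{bad} give
\[
\limsup_{n\to\infty}\frac1{u_n}\ln\overline P_n(X_n\in A)\le-\min\Big\{cK^2,\ \inf_{y\in\R}\big(q(y)+\inf_A\tilde I_y\big)\Big\},
\]
and we let $K\to\infty$. For the lower bound fix $y$ and take $cK^2>q(y)$. Then $\mu(\Omega_n\cap\{|y_n-y|<\eps\})\ge e^{-u_n(q(y)+o(1))}$, and the second bound gives
\[
\liminf_{n\to\infty}\frac1{u_n}\ln\overline P_n(X_n\in O)\ge-q(y)-\inf_O\tilde I_y .
\]
Thus the MDP holds with rate function $x\mapsto\inf_y\{q(y)+\tilde I_y(x)\}$.

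For $k=1$ we have $I_y(x)=(x-\sigma^2y)^2/(2\sigma^2)$ and $\sigma^2\theta=\beta/\lambda$. For $k\ge2$ we have $\theta=\beta$, and the infimum is attained at $y=I'(x)=\lambda x^{2k-1}/(2k-1)!$. In both cases the infimum equals $\overline I(x)$.
\end{proof}

\end{document}
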